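\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathbf k}
\newcommand{\Uc}{\mathrm{U}^{\mathrm c}}
\newcommand{\Mod}{\textup{-Mod}}
\newcommand{\Comod}{\textup{-Comod}}
\DeclareMathOperator{\CE}{CE}
\DeclareMathOperator{\Harr}{Harr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\begin{abstract}
A short proof is given of the Koszul duality, due to Chuang, Lazarev, Sheng and Tang, between locally finite comodules over a conilpotent differential graded Lie coalgebra and modules over its Chevalley--Eilenberg algebra. The unit of the bar-cobar adjunction is identified with the Sweedler dual of the standard resolution from Lie algebra homology, and this dual is shown to be exact by an Artin--Rees argument. The companion duality for cofibrant commutative algebras is deduced in the connected case and is shown to fail in general.
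\end{abstract}

\title{Koszul duality for Lie coalgebras via Sweedler duals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B62, 17B56, 18N40}
\keywords{Lie coalgebra, Koszul duality, Sweedler dual, Artin--Rees property}
\maketitle
\tableofcontents

\section{Introduction}

The Chevalley--Eilenberg complex of a Lie algebra computes a derived functor, for a reason that has been familiar since the book of H.~Cartan and S.~Eilenberg \cite{CE}: it comes from a free resolution over the enveloping algebra.

The corresponding theory for Lie coalgebras is much younger. Its framework is the differential graded (dg) Koszul duality of Positselski \cite{Pos}, together with the model structure of the second kind on dg modules constructed by Guan and Lazarev \cite{GL}. Conilpotent enveloping coalgebras, which govern conilpotent comodules, are studied in \cite[Appendix D.6]{PosSemi} and \cite{Pap}. A conilpotent Lie coalgebra $\g$, however, usually has many finite-dimensional comodules that are not conilpotent, and to see all of them one needs the larger enveloping coalgebra $\Uc(\g)$ of Michaelis \cite{Mic}.

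Chuang, Lazarev, Sheng and Tang \cite[Theorems 4.13 and 4.18]{CLST} extended Koszul duality to this setting. Their main result states that, for any conilpotent dg Lie coalgebra $\g$, the Chevalley--Eilenberg functor from $\Uc(\g)$-comodules to $\CE(\g)$-modules is the left half of a coreflective Quillen adjunction, and of a Quillen equivalence if $\g$ is non-negatively graded. Their argument for the first assertion goes through Hochschild cohomology of coalgebras. After extending scalars, it reduces to one-dimensional comodules, then to abelian Lie coalgebras, and then to six elementary cases, which are settled by associative Koszul duality and direct computation. The second assertion is obtained from Koszul duality for Lie algebras, the comodule-contramodule correspondence and Postnikov towers.

We prove both assertions, in the same generality, without these steps; see Theorems \ref{thm:unit} and \ref{thm:equivalence}. When $\g$ and the comodule $M$ are finite-dimensional, the unit of the adjunction at $M$ is the Sweedler dual of the standard free resolution of $M^*$. The Sweedler dual is an exact functor because $\g^*$ is nilpotent, so the unit is a resolution too. For the equivalence, an induction on rank shows that every finitely generated twisted $\CE(\g)$-module is built from Chevalley--Eilenberg complexes and contractible modules. No earlier Koszul duality theorem is used.

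The exactness of the Sweedler dual is a form of the Artin--Rees property. We prove it in full, but the argument by central elements is classical: it goes back to McConnell \cite{McC} and Nouaz\'e--Gabriel \cite{NG}, and such elements are used for Lie superalgebras in \cite{HL}. The link with cohomology also has precedents for ordinary finite-dimensional Lie algebras. Koszul \cite{Kos} and Hochschild \cite{Hoc} studied their cohomology within finite-dimensional and locally finite modules. Closest to our approach, Feldvoss \cite{Fel} derived Koszul's theorem from the local finiteness of injective hulls, which is due to Donkin \cite{Don} and Dahlberg \cite{Dah}. The passage from a resolution to a Quillen equivalence follows the pattern of \cite[Theorem 3.10]{GL}. Our contribution is to show that these ideas suffice for the dg theorem.

The paper \cite{CLST} has a second main result, Theorem 5.5, about a cofibrant commutative algebra and its Harrison Lie coalgebra. We deduce it for connected algebras in Theorem \ref{thm:harrison}. Example \ref{ex:derham} shows that its first part, stated there without connectedness, does not hold in that generality. All our references to \cite{CLST} are to the arXiv version.

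Section \ref{sec:notation} lists the general facts that we take for granted. Section \ref{sec:dual} establishes the exactness of the Sweedler dual, and Section \ref{sec:lie} completes the proof of the main result. Section \ref{sec:comm}, on which that proof does not depend, treats commutative algebras.

\section{Notation and conventions}\label{sec:notation}

The ground field $\kk$ is any field of characteristic zero. Vector spaces are cohomologically $\mathbb Z$-graded, $(\Sigma V)^i=V^{i+1}$, and the Koszul sign rule applies. The words `finite-dimensional' refer to total dimension. Algebras, (Lie) coalgebras, modules and comodules are dg unless we say otherwise, and (co)modules are left (co)modules. A module is \emph{twisted} if its underlying graded module is free.

Besides the PBW theorem for graded Lie algebras \cite[Appendix B]{Qui} and Hilbert's basis theorem, the proof of the main result uses the following facts. They hold for any coalgebra $C$ and any augmented algebra $A$.

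\begin{enumerate}
\item[(F1)] The \emph{coacyclic} $C$-comodules form the smallest triangulated subcategory of the chain homotopy category that contains the totalizations of short exact sequences and is closed under direct sums. If two terms of a short exact sequence are coacyclic, so is the third. The category $C\Comod$ has a model structure whose weak equivalences are the maps with coacyclic cone, whose cofibrations are the injections, and whose fibrations are the surjections with kernel injective as a graded comodule \cite[Section 8.2]{Pos}. Its homotopy category is the \emph{coderived category}.

\item[(F2)] If $J$ is fibrant, the complex $\Hom_C(M,J)$ computes morphisms in the coderived category, and that category is generated by the finite-dimensional comodules \cite[Sections 4.4 and 5.5]{Pos}. Thus a map $f$ of fibrant comodules is a weak equivalence if and only if $\Hom_C(V,f)$ is a quasi-isomorphism for all finite-dimensional $V$.

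\item[(F3)] The category $A\Mod$ has a model structure whose fibrations are the surjections, and in which $f$ is a weak equivalence if and only if $\Hom_A(T,f)$ is a quasi-isomorphism for all finitely generated twisted $T$ \cite[Theorem 3.7]{GL}. We always use this structure.

\item[(F4)] A twisting cochain $\tau\colon C\to A$, that is, a Maurer--Cartan element of the convolution algebra, defines functors
\[
FM=A\otimes^\tau M,\qquad BN=C\otimes^\tau N
\]
between $C\Comod$ and $A\Mod$. The tensor product differentials are modified by the terms $a\otimes m\mapsto\pm a\tau(m_{(-1)})\otimes m_{(0)}$ and $c\otimes n\mapsto\pm c_{(1)}\otimes\tau(c_{(2)})n$ respectively. There is a natural isomorphism of complexes $\Hom_A(FM,N)\cong\Hom_C(M,BN)$, and the unit $\eta\colon M\to BFM$ is $m\mapsto m_{(-1)}\otimes1\otimes m_{(0)}$ \cite[Section 6.2]{Pos}.
\end{enumerate}

\section{Sweedler duals and universal enveloping coalgebras}\label{sec:dual}

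\subsection{Sweedler duals of modules}

In this subsection there are no differentials, and all modules, submodules and ideals are graded. Let $L$ be a finite-dimensional nilpotent graded Lie algebra and $U$ its enveloping algebra. Then $U$ is left Noetherian, because $\operatorname{gr}U=S(L)$ is.

The \emph{Sweedler dual} $X^\circ$ of a $U$-module $X$ is the space of linear functions on $X$ that vanish on some submodule of finite codimension. Such a submodule contains $IX$ for a two-sided ideal $I$ of finite codimension, namely the annihilator of the quotient. It follows that $U^\circ$ is the usual dual coalgebra of $U$, and that for a finite-dimensional vector space $W$ the free module $U\otimes W$ satisfies
\begin{equation}\label{eq:free}
(U\otimes W)^\circ=U^\circ\otimes W^*.
\end{equation}

\begin{lem}\label{lem:essential}
Let $X$ be a finitely generated $U$-module. Suppose that some finite-dimensional submodule $V$ has nonzero intersection with every nonzero submodule of $X$. Then $X$ is finite-dimensional.
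\end{lem}

\begin{proof}
Otherwise, choose a counterexample $V\subset X$ for which the annihilator $J$ of $X$ is maximal. The ideal $J$ has infinite codimension, so some homogeneous $z\in U\setminus J$ annihilates $V$. If $[x,z]\notin J$ for a homogeneous $x\in L$, replace $z$ by $[x,z]$, which still annihilates $V$. This process stops: by the Leibniz rule and the nilpotence of $L$, all sufficiently long iterated commutators of $z$ with elements of $L$ vanish.

Now $z$ commutes, in the graded sense, with the action of $U$ on $X$, so the kernels and images of its powers are submodules. As $X$ is Noetherian, $\ker z^n=\ker z^{2n}$ for some $n\geq1$. Then $z^nX$ has zero intersection with $\ker z^n$, which contains $V$, and hence $z^nX=0$. A nilpotent operator on an infinite-dimensional space has an infinite-dimensional kernel. So $V\subset\ker z$ is another counterexample, and it is annihilated by both $J$ and $z$. This contradicts the choice of $J$.
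\end{proof}

\begin{prop}\label{prop:exact}
The functor $X\mapsto X^\circ$ is exact on finitely generated $U$-modules.
\end{prop}

\begin{proof}
For a submodule $Y\subset X$, the kernel of $X^\circ\to Y^\circ$ is $(X/Y)^\circ$, so only surjectivity needs proof. Let $\phi\in Y^\circ$ vanish on a submodule $Y'$ of finite codimension in $Y$. Choose a submodule $X'\subset X$ maximal subject to $X'\cap Y=Y'$. By maximality, Lemma \ref{lem:essential} applies to $Y/Y'\subset X/X'$. Thus $X/X'$ is finite-dimensional, and any linear extension of $\phi$ from $Y/Y'$ to $X/X'$ is a preimage of $\phi$ in $X^\circ$.
\end{proof}

\subsection{Enveloping coalgebras of conilpotent Lie coalgebras}\label{sub:envelope}

A Lie coalgebra $\g$ is \emph{conilpotent} if it is the directed union of finite-dimensional subcoalgebras $\h$ with $\h^*$ nilpotent. Its universal enveloping coalgebra is the directed union
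\[
\Uc(\g)=\bigcup_{\h}\Uc(\h),\qquad \Uc(\h)=U(\h^*)^\circ .
\]
It does not matter whether $U(\h^*)^\circ$ is formed using graded ideals or dg ideals, since a graded ideal $I$ of finite codimension contains the dg ideal $I\cap d^{-1}(I)$, again of finite codimension. Restricting functions from $U(\h^*)$ to $\h^*$ gives a map of Lie coalgebras $\Uc(\g)\to\g$.

On a finite-dimensional complex $V$, a coaction of $\g$ or of $\Uc(\g)$ involves only a single $\h$, and either one amounts to an action of $\h^*$ on $V^*$. Every comodule over a coassociative coalgebra is \emph{locally finite}, that is, a union of finite-dimensional subcomodules. Hence $\Uc(\g)$-comodules are the same as locally finite $\g$-comodules.

\section{Koszul duality I: conilpotent Lie coalgebras}\label{sec:lie}

\subsection{The bar-cobar adjunction}

We begin with the part of the argument that applies to any twisting cochain.

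\begin{lem}\label{lem:formal}
In the situation of \textup{(F4)}:
\begin{enumerate}
\item for a map $f$ of $A$-modules, $Bf$ is a weak equivalence if and only if $\Hom_A(FV,f)$ is a quasi-isomorphism for every finite-dimensional comodule $V$;
\item $(F,B)$ is a Quillen adjunction, and both functors preserve all weak equivalences.
\end{enumerate}
\end{lem}

\begin{proof}
The values of $B$ are cofree as graded comodules, hence fibrant, so (1) follows from (F2) by adjunction. Each $FV$ is a finitely generated twisted module, so (1) shows that $B$ preserves weak equivalences. Also, $B$ sends a surjection to a surjection with cofree kernel. Thus $B$ is right Quillen. Its left adjoint preserves weak equivalences because every comodule is cofibrant.
\end{proof}

For the rest of this section $\g$ is a conilpotent Lie coalgebra, $C=\Uc(\g)$, and
\[
A=\CE(\g)=\bigoplus_{n\geq0}A_n,\qquad A_n=S^n\Sigma^{-1}\g .
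\]
We call $n$ the \emph{weight}. The differential of $A$ is the sum of a weight-preserving part, induced by the differential of $\g$, and a part $\partial_A$ raising weight by one, induced by the cobracket. We take for $\tau$ the canonical twisting cochain $C\to\g\to\Sigma^{-1}\g=A_1$. Then $FM$ is the Chevalley--Eilenberg complex $\CE(\g,M)$, and $B$ is the bar construction of \cite{CLST}.

\subsection{The Koszul complex of a comodule}

For a $C$-comodule $M$, write
\[
BFM=\bigoplus_{n\geq0}K_n,\qquad K_n=C\otimes A_n\otimes M .
\]
The differential of $BFM$ is $d+\partial$. Here $d$ preserves weight and is induced by the differentials of $C$, $\g$ and $M$. The map $\partial$ raises weight by one and is the sum of $\partial_A$ and the two twisting terms of (F4).

\begin{prop}\label{prop:resolution}
For every $C$-comodule $M$, the following sequence is exact:
\begin{equation}\label{eq:koszul}
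0\longrightarrow M\xrightarrow{\ \eta\ }K_0\xrightarrow{\ \partial\ }K_1\xrightarrow{\ \partial\ }K_2\longrightarrow\cdots .
\end{equation}
\end{prop}

\begin{proof}
The sequence is the directed union of the analogous sequences for pairs $(\h,V)$, where $\h\subset\g$ is a finite-dimensional subcoalgebra and $V\subset M$ is a finite-dimensional subcomodule whose coaction lands in $\Uc(\h)\otimes V$. So we may assume that $\g$ and $M$ are finite-dimensional. The statement does not involve their differentials, which we now forget.

Put $L=\g^*$ and $U=U(L)$, so that $C=U^\circ$ and $A_n=(S^n\Sigma L)^*$. Consider the standard complex of the $U$-module $M^*$,
\begin{equation}\label{eq:standard}
\cdots\longrightarrow P_1\longrightarrow P_0\longrightarrow M^*\longrightarrow0,
\qquad P_n=U\otimes S^n\Sigma L\otimes M^*,
\end{equation}
in which $U$ acts on the first factor of $P_n$. The map $P_0\to M^*$ is the action. For $\omega=\Sigma x_1\cdots\Sigma x_n$, the differential sends $u\otimes\omega\otimes\phi$ to
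\[
\sum_i\pm\, ux_i\otimes\omega_i\otimes\phi
+\sum_{i<j}\pm\, u\otimes\Sigma[x_i,x_j]\,\omega_{ij}\otimes\phi
+\sum_i\pm\, u\otimes\omega_i\otimes x_i\phi ,
\]
with the usual signs, where the subscripts on $\omega$ indicate omitted factors. The three sums are transposed, respectively, to the twisting term of $B$, to $\partial_A$, and to the twisting term of $F$. The action is transposed to $\eta$. In view of \eqref{eq:free}, the sequence \eqref{eq:koszul} is therefore the Sweedler dual of \eqref{eq:standard}.

The complex \eqref{eq:standard} is exact by the classical argument. Let $U_{\leq i}$ be the PBW filtration, place $U_{\leq i}\otimes S^n\Sigma L\otimes M^*$ in filtration $i+n$, and place $M^*$ in filtration $0$. The last two sums lower the filtration, so the associated graded complex is $S(L\oplus\Sigma L)\otimes M^*\to M^*$ with the Koszul differential. This is exact, since in characteristic zero the symmetric algebra on an acyclic complex has cohomology $\kk$. The filtration is exhaustive and bounded below, so \eqref{eq:standard} is exact.

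Each $P_n$ is finitely generated, and Proposition \ref{prop:exact} completes the proof.
\end{proof}

To restore the differentials we use a standard fact about coacyclic objects, due to Positselski, cf.\ \cite[Section 2.1]{PosSemi}.

\begin{lem}\label{lem:total}
Let $Q$ be a comodule over any coalgebra. Suppose that $Q=\bigoplus_{n\geq-1}Q_n$ as a graded comodule and that its differential is $d+\partial$, where $dQ_n\subset Q_n$ and $\partial Q_n\subset Q_{n+1}$. If $(Q,\partial)$ is exact, then $Q$ is coacyclic.
\end{lem}

\begin{proof}
Comparing weights shows that $\partial$ is colinear, squares to zero and anticommutes with $d$. Hence the spaces $G_n=Q_{-1}\oplus\dots\oplus Q_n\oplus\partial Q_n$ are subcomodules, and they exhaust $Q$. In the quotient
\[
G_n/G_{n-1}=(Q_n/\partial Q_{n-1})\oplus\partial Q_n
\]
the map $\partial$ takes the first summand isomorphically onto the second. This quotient is thus the cone of an isomorphism, and by induction every $G_n$ is coacyclic. The telescope sequence $0\to\bigoplus G_n\to\bigoplus G_n\to Q\to0$ shows that $Q$ is coacyclic.
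\end{proof}

\subsection{Duality for locally finite comodules}

\begin{theorem}\label{thm:unit}
For any conilpotent Lie coalgebra $\g$, the functors
\[
\CE(\g,-)\colon\Uc(\g)\Comod\rightleftarrows\CE(\g)\Mod\ \colon B
\]
form a Quillen adjunction whose unit $M\to B\CE(\g,M)$ is a weak equivalence for every $M$. In particular, $B\circ\CE(\g,-)$ induces a functor isomorphic to the identity on the coderived category of $\Uc(\g)$.
\end{theorem}

\begin{proof}
Grade the cone of $\eta$ by weight, placing $\Sigma M$ in weight $-1$. It is coacyclic by Proposition \ref{prop:resolution} and Lemma \ref{lem:total}. The remaining assertions follow from Lemma \ref{lem:formal}(2).
\end{proof}

\begin{cor}\label{cor:derived}
For a locally finite $\g$-comodule $M$, the complex $\CE(\g,M)$ computes $\RHom(\kk,M)$ in the coderived category. If $\g$ and $M$ lie in degree zero, its cohomology is $\Ext^*(\kk,M)$ in the abelian category of ordinary locally finite $\g$-comodules.
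\end{cor}

\begin{proof}
The comodule $BFM$ is a fibrant replacement of $M$, and $\Hom_C(\kk,BFM)\cong\Hom_A(A,FM)=\CE(\g,M)$. In the second case \eqref{eq:koszul} is an ordinary injective resolution.
\end{proof}

\begin{rem}
The proof needs no description of simple comodules. This matters for $\mathbb Z$-graded $\g$, where Lie's theorem can fail. Let $L$ have zero differential and a basis $x,y,z$ of degrees $1,-1,0$, with $[x,y]=z$ central. It is nilpotent, and its basis elements act on the exterior algebra on a generator $e$ of degree $1$ by $e$, $\partial/\partial e$ and $1$. This simple module is neither one-dimensional nor acyclic, so it is not covered by the description in \cite[Lemma 4.9]{CLST}.
\end{rem}

\subsection{Non-negatively graded Lie coalgebras}

Suppose now that $\g$ is non-negatively graded. Then $A$ is \emph{connected}, meaning that $A^0=\kk$ and $A^i=0$ for $i<0$. Moreover $A^1=\Sigma^{-1}\g^0$.

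\begin{lem}\label{lem:filtration}
Every finitely generated twisted $A$-module $T$ has a finite filtration whose subquotients are twisted modules, each of them either contractible or isomorphic to $FV$ for a finite-dimensional comodule $V$ concentrated in one degree.
\end{lem}

\begin{proof}
We use induction on the rank. Write $T=A\otimes W$ with $W\neq0$, and let $i$ be the lowest degree occurring in $W$. The differential $D$ of $T$ restricts to a map
\[
W^i\longrightarrow T^{i+1}=W^{i+1}\oplus(A^1\otimes W^i).
\]

Suppose that its first component is zero. Then $T'=A\otimes W^i$ is a submodule. The second component is a map $W^i\to\g^0\otimes W^i$, and the equation $D^2=0$ says exactly that this is a coaction of $\g$ on the complex $W^i$ with zero differential. So $T'=F(W^i)$.

Otherwise, choose $w\in W^i$ such that $Dw$ has a nonzero component $w'\in W^{i+1}$. Extend $w,w'$ to a homogeneous basis of $W$. Replacing $w'$ by $Dw$ gives another $A$-basis of $T$, and $T'=Aw\oplus A\,Dw$ is a contractible submodule.

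In both cases $T/T'$ is a twisted module of smaller rank.
\end{proof}

\begin{theorem}\label{thm:equivalence}
If the conilpotent Lie coalgebra $\g$ is non-negatively graded, then the adjunction of Theorem \ref{thm:unit} is a Quillen equivalence.
\end{theorem}

\begin{proof}
Suppose that $Bf$ is a weak equivalence. By Lemma \ref{lem:formal}(1), $\Hom_A(T,f)$ is a quasi-isomorphism when $T$ is any of the subquotients in Lemma \ref{lem:filtration}. The filtration there splits on underlying graded modules, so by the five lemma the same holds for every finitely generated twisted $T$. Thus $B$ reflects weak equivalences, as well as preserving them. By Theorem \ref{thm:unit}, a map $f\colon FM\to N$ is therefore a weak equivalence if and only if its adjoint $Bf\circ\eta$ is one.
\end{proof}

\begin{rem}
Nilpotence was used only in Lemma \ref{lem:essential}. For finite-dimensional solvable Lie algebras in degree zero, that lemma holds by the theorem of Donkin and Dahlberg that injective hulls of locally finite modules are locally finite \cite{Don,Dah}. Hence Theorems \ref{thm:unit} and \ref{thm:equivalence} also hold when $\g$ lies in degree zero and is a directed union of duals of finite-dimensional solvable Lie algebras.
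\end{rem}

\section{Koszul duality II: connected cofibrant algebras}\label{sec:comm}

\subsection{Duality for Harrison Lie coalgebras}

Augmented commutative algebras form a model category whose weak equivalences are the quasi-isomorphisms and whose fibrations are the surjections \cite{Hin}. Let $R$ be such an algebra, with augmentation ideal $\bar R$. Its Harrison Lie coalgebra $\g=\Harr(R)$ is the cofree conilpotent Lie coalgebra on $\Sigma\bar R$, equipped with the bar differential. We keep the notation $C,A,\tau,F,B$ for this $\g$. The algebra $A=\CE(\g)$ is cofibrant, and the counit $p\colon A\to R$ is a surjective quasi-isomorphism \cite[Section 9]{LM}.

Let $(F',B')$ be the Quillen adjunction defined by the twisting cochain $p\tau\colon C\to R$. Thus $F'M=R\otimes_AFM$, and $B'$ is restriction along $p$ followed by $B$.

\begin{theorem}\label{thm:harrison}
If $R$ is connected and cofibrant, then $(F',B')$ is a Quillen equivalence between $\Uc(\Harr(R))\Comod$ and $R\Mod$.
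\end{theorem}

\begin{proof}
Here $\g$ is non-negatively graded. Since $p$ is a trivial fibration between cofibrant algebras, it has a section $s$, and there is a homotopy $h\colon A\to\kk\oplus\bar A[t,dt]$ from the identity to $sp$.

We claim that $T\to R\otimes_AT$ is a quasi-isomorphism for every finitely generated twisted $A$-module $T$. By Lemma \ref{lem:filtration} we may assume that $T=A\otimes V$ with $V$ in one degree, so that the differential is given by a Maurer--Cartan matrix $\xi$ with entries in $A^1$. As $\bar A^0=0$, the entries of $h(\xi)$ lie in $A^1[t]$. The coefficient of $dt$ in the Maurer--Cartan equation for $h(\xi)$ shows that they do not depend on $t$. Hence $h(\xi)=\xi=sp(\xi)$, and
\[
s\otimes1\colon R\otimes_AT\to T,\qquad h\otimes1\colon T\to T[t,dt]
\]
are chain maps. The first is a right inverse of $p\otimes1$, and the second shows that $sp\otimes1$ induces the identity on cohomology. This proves the claim.

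Taking $T=\Hom_A(FV,FM)$ for finite-dimensional comodules $V$ and $M$, we find that
\[
\Hom_A(FV,FM)\longrightarrow\Hom_A(FV,F'M)
\]
is a quasi-isomorphism. Both sides commute with directed unions in $M$, so this holds for all $M$. By Theorem \ref{thm:unit} and Lemma \ref{lem:formal}(1), the unit $M\to BFM\to B'F'M$ is a weak equivalence.

Finally, since $ps$ is the identity, every finitely generated twisted $R$-module is induced from such an $A$-module. It therefore has a filtration as in Lemma \ref{lem:filtration}, with $F'$ in place of $F$, and the proof of Theorem \ref{thm:equivalence} applies to $(F',B')$.
\end{proof}

\subsection{The role of connectedness}

For a cofibrant algebra that is not connected, $B'F'$ need not be isomorphic to the identity on the coderived category, contrary to \cite[Theorem 5.5(1)]{CLST}.

\begin{example}\label{ex:derham}
Let $R=\kk[z,dz]$ with $|z|=0$, augmented by $z\mapsto0$. It is free on an acyclic complex, hence cofibrant. The element $\lambda=\Sigma(z\,dz)\in\g^0$ is closed and has zero cobracket, so it defines a one-dimensional comodule $V$. The complex $F'V$ is $R$ with the differential $f\mapsto(f'\pm zf)\,dz$. Comparing degrees of polynomials shows that $dz$ is not a boundary. Hence $\RHom(\kk,B'F'V)\simeq F'V$ is not acyclic.

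On the other hand, $FV$ is acyclic. The weight-raising part of its differential is $\partial=\partial_A\pm\ell$, where $\ell$ is multiplication by $\Sigma^{-1}\lambda$. Choose $x\in\g^*$ of degree zero with $x(\lambda)=1$, and let $\iota$ be the derivation of $A$ given by contraction with $x$. Then
\[
\iota\partial+\partial\iota=[\iota,\partial_A]\pm1 .
\]
On generators, the derivation $[\iota,\partial_A]$ is the transpose of $\pm\ad x$, so it is locally nilpotent. The right-hand side is therefore invertible, and $(FV,\partial)$ is exact. Lemma \ref{lem:total}, applied over the coalgebra $\kk$, shows that $FV$ is acyclic.

By Corollary \ref{cor:derived} we have $\RHom(\kk,V)\simeq0$. Thus $V$ and $B'F'V$ are not isomorphic in the coderived category.
\end{example}

\end{document}
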